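\documentclass[aps,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\av}[1]{\overline{\,#1\,}}

\title{Counting Dark Fringes: How Much Which-Way Information Interference Destroys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfectly dark fringe in a two-slit pattern leaves no which-way
information. With $n$ slits, one such fringe forces an error of only
$1/n$ in naming the slit. It is proved here that the loss grows in
proportion to the number of dark fringes. If a pattern has a fraction
$\delta$ of the largest possible number, no outcome of any which-way
measurement names a slit with confidence above $1-2\delta/9$. This holds
for any number of slits, any illumination and any positions of the
fringes. The coefficient $2/9$ cannot be raised beyond $1/3$, and for
$\delta=1$ the exact limit on the confidence is $2/3$. For separated
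fringes that are not perfectly dark, a tight duality relation is also
derived.
\end{abstract}

\maketitle

\section{Introduction}

According to Bohr's principle of complementarity, a particle cannot
display interference and also reveal the path it took \cite{bohr}. The
principle was challenged by the modified two-slit experiment of Afshar
and coworkers \cite{afshar}. Thin wires are placed at the dark fringes,
and a lens behind them images the slits on two detectors. The wires
intercept almost no light, which shows that the fringes are present,
while each detector appears to point to one slit.

The interpretation of the detector clicks was soon disputed
\cite{kastner}, and the disturbance caused by the wires was calculated
\cite{steuernagel,jacques}. Qureshi \cite{qureshi} answered the challenge
with a general statement about the state. He split the wave from each
slit into a part that cancels at the dark fringes and a part that
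survives, and proved that the two surviving parts cannot be orthogonal.
Dark fringes therefore destroy which-way information. That argument is
restricted to two paths and to exact cancellation.

Quantitative complementarity has been developed mostly with other
measures of interference (see \cite{review} for a recent review). For two
paths there is the tight relation between visibility and
distinguishability \cite{jaeger,englert}. For $n$ paths there are
relations based on coherence \cite{durr,bera,bagan16,melo} and on
entropic uncertainty \cite{coles}. The tight relation between $\ell_1$
coherence $C$ and the probability $P$ of guessing the path is that of
Bagan, Calsamiglia, Bergou and Hillery \cite{bagan18},
\begin{equation}
C\le (n-2)(1-P)+2\sqrt{(n-1)P(1-P)} .
\label{bagan}
\end{equation}
These relations take as input the density matrix, a phase scan, or the
statistics of a complete output measurement. A set of wires supplies much
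less, namely that certain places on the screen are dark.

We show that this is already enough to force a loss which does not fade
as $n$ grows. The bound depends only on the number of dark fringes, and
it covers rare or post-selected outcomes as well as average performance.
We also obtain a tight relation for imperfectly dark fringes. It gives
the exact error $1/2$ in an example where (\ref{bagan}) forces an error
of at most order $(\ln n)/n$.

The first result is an inequality for polynomials with zeros on the unit
circle. Its closest relative is due to Totik and Varj\'u
\cite{totikvarju,totik}: $m$ such zeros raise the maximum modulus of a
polynomial of degree $N$ above its {\em end} coefficient by a factor
$1+cm/N$. We need the mean square modulus and an arbitrary coefficient,
since a slit in the middle of an array can be easier to identify than one
at the edge. Polynomials with {\em all} their zeros on the circle were
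studied in \cite{saff} and recently in \cite{zhang}. We have not found
the inequality proved below in the literature.

The difficulty can be seen with three slits, so we begin there.

\section{A simplified three-slit experiment}

Let three equally spaced slits have amplitudes $a_0,a_1,a_2$, with
$\sum|a_k|^2=1$, and let there be no detector. The best guess is then the
most probable slit. The far-field pattern is $|p(e^{i\theta})|^2$, where
\begin{equation}
p(z)=a_0+a_1z+a_2z^2 .
\end{equation}
Suppose there is a dark fringe at $z=-1$. Then $a_1=a_0+a_2$, so
$|a_1|^2\le 2(1-|a_1|^2)$, or $|a_1|^2\le 2/3$. The other two slits obey
the same bound. With $n$ slits this argument gives $1-1/n$, which is
attained by $a_k\propto\delta_{kj}-1/n$ with the fringe at $z=1$.

Now demand two dark fringes, at $z=-e^{\pm i\phi}$. Then
$p\propto 1+2z\cos\phi+z^2$, and the largest slit probability is
\begin{equation}
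\frac{\max\{1,\,4\cos^2\phi\}}{2+4\cos^2\phi}.
\end{equation}
For $\phi=\pi/3$ this is $1/3$, and nothing is known about the slit. But
when the two fringes merge,
\begin{equation}
p(z)=(1+2z+z^2)/\sqrt6 ,
\label{three}
\end{equation}
it is $2/3$ again. The second dark fringe has cost nothing.

So dark fringes need not remove all which-way information, and one cannot
simply add up a cost of $1/n$ for each. One might suspect that in a large
array many fringes could be crowded together at almost no cost. We shall
see that this is impossible.

\section{Interference and which-way information}

\subsection{Which-way information destroys interference}
\label{setup}

Let the slits lie at positions $kd$, $k=0,\dots,N$, with $n=N+1\ge2$.
Some of them may be closed. The most general state of the particle and a
which-way detector is
\begin{equation}
|\Psi\rangle=\sum_{k=0}^N|k\rangle|D_k\rangle,\qquad
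\sum_k\langle D_k|D_k\rangle=1 .
\end{equation}
The slit amplitudes are absorbed in the $|D_k\rangle$. Mixed states are
included by counting a purifying system as part of the detector. Apart
from the single-slit envelope, the far-field pattern is
\begin{equation}
I(\theta)=\Big\|\sum_k e^{ik\theta}|D_k\rangle\Big\|^2 .
\end{equation}
An overbar will denote the average over one period, so $\av{I}=1$.

A dark fringe of order $r$ is a point where $I$ vanishes to order $2r$.
An ordinary dark fringe has order one, and (\ref{three}) has one of order
two. Let $m$ be the number of dark fringes in a period, counted with
their orders. Then $m\le N$, and we write
\begin{equation}
\delta=m/N .
\end{equation}

Consider one outcome of a measurement on the detector, described by an
operator $0\le M\le1$. With an orthonormal basis $|b\rangle$ of the
detector, define
\begin{equation}
p_b(z)=\sum_k a_{bk}z^k,\qquad a_{bk}=\langle b|M^{1/2}|D_k\rangle .
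\label{branch}
\end{equation}
The {\em confidence} \cite{croke} with which this outcome names slit $j$
is the conditional probability
\begin{equation}
\Pr(j|M)=\frac{\sum_b|a_{bj}|^2}{\sum_b\sum_k|a_{bk}|^2}.
\label{conf}
\end{equation}
The probability $P$ of guessing the slit correctly is an average of such
confidences. Since $M\le1$,
\begin{equation}
\sum_b|p_b(e^{i\theta})|^2\le I(\theta).
\label{below}
\end{equation}
If the outcome names a slit with certainty, each $p_b$ is a monomial, and
the left side is a positive constant. Even a rare unambiguous outcome
thus removes every dark fringe.

Conversely, (\ref{below}) shows that every dark fringe is a zero of every
$p_b$, of at least the same order. A bound on $|a_j|^2/\sum_k|a_k|^2$ for
polynomials with $m$ zeros on the unit circle is therefore a bound on
(\ref{conf}). Nothing is lost in this reduction, since each such
polynomial itself describes a state with no detector.

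For equally lit slits, the $|D_k\rangle$ span at most $n-m$ dimensions,
and a dimension count gives $P\le1-m/n$. That argument does not bound the
confidence of a rare outcome, and it fails for unequal illumination, as
(\ref{three}) shows.

\subsection{Interference destroys which-way information}

We now prove the following statement. {\em For any state with $m$ dark
fringes per period, any measurement outcome $M$ of nonzero probability,
and any slit $j$,}
\begin{equation}
\Pr(j|M)\le1-\Lambda(\delta),\quad
\Lambda(\delta)=\max\Big\{\frac{2\delta}{9},\frac{3\delta-2}{6-3\delta}\Big\}.
\label{main}
\end{equation}
{\em In particular, $P\le1-\Lambda(\delta)$.}

Let $p(z)=\sum_{k=0}^Na_kz^k$ with $\sum|a_k|^2=1$. Since $\Lambda$ is
increasing, we may take $m$ to be the exact number of zeros of $p$ on the
unit circle. Choose the phase so that $a=a_j\ge0$, and put $\eta=1-a^2$.
We must show that $\eta\ge\Lambda(\delta)$, and may assume $a>0$.

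The idea is that a wave coming mostly from one slit has a small
logarithmic slope over most of the screen, whereas many zeros force a
large slope over a definite part of it. We use the classical device of
treating a logarithmic derivative as a function with positive real part.

{\em The zeros.} Let $\zeta_1,\dots,\zeta_N$ be the zeros of $p$, with
one zero at infinity for each missing degree. Put $u_l=\zeta_l^*$ if
$|\zeta_l|\le1$ and $u_l=1/\zeta_l$ otherwise, and define
\begin{equation}
W(z)=\frac1N\sum_{l=1}^N\frac{1+u_lz}{1-u_lz}.
\label{W}
\end{equation}
In the open unit disk $W$ is analytic, has positive real part, and
$W(0)=1$. On the circle write $W=x+iy$. Here and below we ignore the
finitely many points where $W$ is zero or infinite.

The real part of a term in (\ref{W}) is a Poisson kernel, with average
one, if $|u_l|<1$. It vanishes if $|u_l|=1$. Hence
\begin{equation}
x\ge0,\qquad \av{x}=1-\delta .
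\label{meanx}
\end{equation}
For $s>0$ the function $1/(W+s)$ is bounded and analytic in the disk, so
the mean value property applies. Letting $s\to0$ and using Fatou's lemma,
we have
\begin{equation}
\av{{\rm Re}\,\frac1{W+s}}=\frac1{1+s},\qquad
\av{{\rm Re}\,\frac1W}\le1 .
\label{means}
\end{equation}

Let $\nu=N/2$ and $U(\theta)=e^{-i\nu\theta}p(e^{i\theta})$. With
$z=e^{i\theta}$,
\begin{equation}
Z\equiv\frac{U'}{\nu U}=\frac iN\sum_l\frac{z+\zeta_l}{z-\zeta_l},
\end{equation}
where a zero at infinity contributes $-1$ to the sum. For
$|\zeta_l|\le1$, the summand is the complex conjugate of the
corresponding summand in (\ref{W}). For $|\zeta_l|>1$, it is the negative
of that summand. It follows that
\begin{equation}
Z=y+it,\qquad |t|\le x ,
\label{Z}
\end{equation}
with $t$ real.

{\em The slope.} The wave from slit $j$ alone is
$E=e^{i\kappa\nu\theta}$, where $\kappa=(j-\nu)/\nu$ lies in $[-1,1]$.
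For real $\lambda$ let $G=U-\lambda E$. All frequencies in $G$ have
modulus at most $\nu$, so Parseval's identity gives
\begin{equation}
\av{s^2|G|^2+|G'/\nu|^2}\le(s^2+\kappa^2)(\lambda-a)^2+(s^2+1)\eta .
\label{parseval}
\end{equation}
On the other hand, $G'/\nu-ZG=\lambda(Z-i\kappa)E$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\lambda^2|Z-i\kappa|^2\le
\Big(1+\frac{|Z|^2}{s^2}\Big)\big(s^2|G|^2+|G'/\nu|^2\big).
\label{cs}
\end{equation}
Define
\begin{equation}
J_s=\frac{y^2+(t-\kappa)^2}{s^2+y^2+t^2}.
\end{equation}
Then (\ref{parseval}) and (\ref{cs}) give
\begin{equation}
\lambda^2s^2\,\av{J_s}\le(s^2+\kappa^2)(\lambda-a)^2+(s^2+1)\eta .
\label{slope}
\end{equation}

{\em The first bound.} Take $s=2$ and $\lambda=1/a$, so that
$(\lambda-a)^2=\eta^2/a^2$. Using $\kappa^2\le1$, we get
$4\av{J_2}\le5(\eta^2+a^2\eta)=5\eta$. With $R=x^2+y^2$, Eq.~(\ref{Z})
gives $J_2\ge y^2/(4+R)$. Thus
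\begin{equation}
\av{\frac{y^2}{4+R}}\le\frac{5\eta}{4}.
\label{upper}
\end{equation}

To bound the same average from below, we use the pointwise inequality
\begin{equation}
5x+36\,{\rm Re}\frac1{W+2}+{\rm Re}\frac1W\ \ge\
18\Big(1-\frac{y^2}{4+R}\Big),
\label{point}
\end{equation}
valid for $x\ge0$ and $R>0$. To verify it, note that
${\rm Re}\,(W+2)^{-1}=(x+2)/(R+4x+4)$ and ${\rm Re}\,W^{-1}=x/R$. The
left side minus the right side is then $xB/(4+R)$, where
\begin{equation}
B=21+5R+\frac4R-18x-\frac{36(4-R)}{R+4x+4}.
\end{equation}
We need $B\ge0$ for $0\le x\le\sqrt R$.

If $R\ge4$, then $B\ge21+5R-18\sqrt R>0$, because $18^2<4\cdot5\cdot21$.
If $R<4$, then $B$ is concave in $x$ at fixed $R$, and only the two
endpoints need to be checked. At $x=0$,
\begin{equation}
R(R+4)B=5R^3+77R^2-56R+16>0,
\end{equation}
because $56^2<4\cdot77\cdot16$. At $x=\sqrt R$,
\begin{equation}
x^2(x+2)B=(x-1)^2(5x+2)(x^2+4)\ge0 .
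\end{equation}
This proves (\ref{point}).

By (\ref{meanx}) and (\ref{means}), the average of the left side of
(\ref{point}) is at most $5(1-\delta)+12+1=18-5\delta$. Therefore
\begin{equation}
\av{\frac{y^2}{4+R}}\ge\frac{5\delta}{18}.
\end{equation}
Together with (\ref{upper}), this yields $\eta\ge2\delta/9$.

{\em The second bound.} This is nontrivial only for $\delta>2/3$. Put
$g=(3\delta-2)/2$, so that $0<g\le1/2$. We have
\begin{equation}
{\rm Re}\frac1{W+1}\ge\frac1{(1+x)(1+y^2)}\ge\frac1{1+y^2}-x ,
\end{equation}
so the average of $1/(1+y^2)$ is at most $\frac12+(1-\delta)$. Also, by
(\ref{Z}),
\begin{equation}
1-J_1=\frac{1-\kappa^2+2\kappa t}{1+y^2+t^2}
\le\frac{1-\kappa^2}{1+y^2}+2|\kappa|x .
\end{equation}
Averaging, we find
\begin{align}
\av{J_1}&\ge\tfrac12(1+\kappa^2)-(1-\kappa^2+2|\kappa|)(1-\delta)\nonumber\\
&\ge(1+\kappa^2)\,g .
\end{align}
The last step uses $1-\kappa^2+2|\kappa|\le\frac32(1+\kappa^2)$, which is
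the inequality $5\kappa^2-4|\kappa|+1\ge0$.

Now (\ref{slope}) with $s=1$ implies
$\lambda^2g\le(\lambda-a)^2+2\eta$. Choosing $\lambda=a/(1-g)$ gives
$(1-\eta)g\le2\eta(1-g)$, that is,
\begin{equation}
\eta\ge\frac g{2-g}=\frac{3\delta-2}{6-3\delta}.
\end{equation}
This completes the proof of (\ref{main}).

Thus the number of dark fringes alone limits what any which-way detector
can reveal, however the fringes are arranged.

\subsection{How sharp is the bound?}

For $\delta=1$, Eq.~(\ref{main}) limits the confidence to $2/3$. This is
attained by (\ref{three}), and for every even $N$ by
$p\propto(1+z^{N/2})^2$.

For comparison, Zhang \cite{zhang} has proved Baernstein's conjecture
that $\|p\|_r/\|1+z\|_r$ is nondecreasing in $r$ when all zeros of $p$
lie on the circle. Combined with $|a_j|\le\|p\|_1$, this gives the limit
$8/\pi^2$ at $\delta=1$. It gives $2/3$ when $p$ is a perfect square.

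{\em For no $\delta$ can $\Lambda(\delta)$ be replaced by a number larger
than $\delta/3$.} To see this for $0<\delta<1$, we reproduce the pattern
of (\ref{three}), suitably compressed, on a fraction $\delta$ of the
period, and leave the rest flat.

For a large integer $K$, put $r=\lceil\sqrt K\rceil$,
$\ell=\lceil\delta(K+r)\rceil\le K$ and $\theta_c=2\pi c/K$. Define
\begin{equation}
H(\theta)=\frac{\sin^2(K\theta/2)}{K^2\sin^2(\theta/2)},\quad
w(\theta)=\sum_{c=1}^{\ell}H(\theta-\theta_c).
\end{equation}
The Fej\'er kernel $H$ has degree $K-1$, and its $K$ translates by the
$\theta_c$ add up to one. Hence $0\le w\le1$, and $w=1$, $w'=0$ at
$\theta_1,\dots,\theta_\ell$.

Let $\chi$ be the indicator function of $(0,2\pi\delta)$, and let $v$ be
its Fourier sum of degree $r$. At a fixed distance from its peak, $H$ is
$O(K^{-2})$. So $w\to\chi$ except at the two endpoints, and both $w$ and
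$v$ tend to $\chi$ in mean square as $K\to\infty$. Now set
\begin{equation}
T=1-w+\tfrac23(1-\cos K\theta)\,v .
\end{equation}
This trigonometric polynomial has degree at most $K+r$, so after
normalization it describes an array with $N=2(K+r)$. It has double zeros
at $\theta_1,\dots,\theta_\ell$, so $m\ge2\ell\ge\delta N$.

The difference between $1-T$ and $\chi(1+2\cos K\theta)/3$ tends to zero
in mean square. The probability of {\em not} passing through the central
slit is therefore
\begin{equation}
1-\frac{(\av T)^2}{\av{T^2}}=\min_\lambda\av{(1-\lambda T)^2}
\le\av{(1-T)^2}\ \to\ \frac\delta3 .
\end{equation}

The smallest loss compatible with a fraction $\delta$ of dark fringes
thus lies between $2\delta/9$ and $\delta/3$, and equals $1/3$ at
$\delta=1$. We have not determined its exact value for $0<\delta<1$.

\subsection{Fringes that are not perfectly dark}

Real minima are not exactly zero. Let the intensities
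$I_c=I(\theta_c)$ be known at $m$ distinct points
$\theta_1,\dots,\theta_m$, now arbitrary. Let $L$ be any number such that
\begin{equation}
\sum_{c=1}^m|p(e^{i\theta_c})|^2\le L\sum_k|a_k|^2
\label{sieve}
\end{equation}
for all polynomials of degree at most $N$.

If the points are at least $2\pi\Delta$ apart on the circle, the large
sieve inequality in Selberg's form \cite{montgomery} states that one may
take $L=N+1/\Delta$. If they belong to a grid of $n$ equally spaced
points, Parseval's identity allows $L=n$. This includes the case $m=1$.

We claim that {\em for every state and every guessing strategy,}
\begin{equation}
\sqrt P\le\frac1L\sum_c\sqrt{I_c}
+\sqrt{\Big(1-\frac mL\Big)\Big(1-\frac1L\sum_cI_c\Big)} .
\label{robust}
\end{equation}

Identify a polynomial with its coefficient vector $|p\rangle$, and define
positive operators $A_c$ by
$\langle p|A_c|p\rangle=|p(e^{i\theta_c})|^2/L$. By (\ref{sieve}),
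$A_0=1-\sum_{c\ge1}A_c$ is positive as well. The diagonal elements of
these operators do not depend on the slit. They are $f_c=1/L$ for
$c\ge1$, and $f_0=1-m/L$. Applying the Cauchy--Schwarz inequality to each
term of $\langle j|p\rangle=\sum_{c\ge0}\langle j|A_c|p\rangle$ gives
\begin{equation}
|\langle j|p\rangle|\le\sum_{c=0}^m\sqrt{f_c\,\langle p|A_c|p\rangle}.
\label{each}
\end{equation}

Let $b$ now label the polynomials (\ref{branch}) of all the outcomes
together, and let $j_b$ be the slit guessed for the corresponding
outcome. Then $P=\sum_b|\langle j_b|p_b\rangle|^2$ and $\sum_b|p_b|^2=I$.
Applying Minkowski's inequality to (\ref{each}) yields (\ref{robust}).

The last step is the familiar one behind the uncertainty relation for
min- and max-entropies \cite{tomamichel,coles}, which (\ref{robust})
reproduces on a complete grid. What the large sieve adds is that a few
point samples, at arbitrary separated positions, act as part of a genuine
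measurement. Each carries the weight $1/L$, however thin the wire.

{\em The relation is tight.} Take any $m<n$ points of the grid
$\theta_c=2\pi c/n$, and any values $I_c\ge0$ with $\sum I_c\le n$. Put
$q_c=I_c/n$ at these points, and share the remaining probability equally
among the other grid points. The detector states
\begin{equation}
|D_k\rangle=\frac1{\sqrt n}\sum_{c=1}^n\sqrt{q_c}\,e^{-ik\theta_c}|c\rangle
\label{example}
\end{equation}
give $I(\theta_c)=nq_c$. Measuring in the basis
$n^{-1/2}\sum_ce^{-ij\theta_c}|c\rangle$ gives
$\sqrt P=\sum_c\sqrt{q_c/n}$, which is equality in (\ref{robust}) with
$L=n$.

The value $L=N+1/\Delta$ is attained too. Let $m$ divide $N$, open only
every $m$th slit, and use the one-point case of (\ref{example}) in the
variable $m\theta$. This gives $m$ equally spaced points of equal
intensity, and equality in (\ref{robust}) with $L=N+m$.

For $n=2$, $m=1$ and $I_1=1-V$, Eq.~(\ref{robust}) is the two-path
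relation $(2P-1)^2+V^2\le1$ \cite{jaeger,englert}. For one bright point
and any $n$, it is the curve (\ref{bagan}), with $I_1-1$ in place of $C$.

With many points it can be far stronger than (\ref{bagan}). Let $n$ be
even, and take (\ref{example}) with $n/2$ consecutive grid points dark.
Then (\ref{robust}) gives $P\le1/2$, which is exact. But the coherence of
this state is only
\begin{equation}
C=\sum_{k\ne l}|\langle D_k|D_l\rangle|
\le\frac2n\sum_{k=1}^{n-1}\frac1{\sin(\pi k/n)}\le2(1+\ln n).
\end{equation}
For large $n$, Eq.~(\ref{bagan}) therefore allows an error as small as
$2(1+\ln n)/(n-2)$, even when $C$ is known exactly.

\section{Multi-slit experiment with wave-packets}

Let us now apply these results to the experiment with wires and a lens.
The particle leaves slit $k$ in a normalized packet
$\psi_k(\xi)=\varphi(\xi-kd)$, where $\xi$ is the transverse coordinate.
The packets are narrow enough not to overlap. For the state
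$\sum_ka_k\psi_k$, the amplitude at transverse wave number $q$ is
\begin{equation}
\tilde\varphi(q)\sum_ka_ke^{-ikqd}=\tilde\varphi(q)\,p(e^{-iqd}).
\end{equation}
Free flight to a distant screen converts $q$ into position. The dark
fringes we count are the zeros of the second factor, not those of the
envelope.

At wavelength $\lambda_0$ and screen distance $F$, one period has length
$\lambda_0F/d$ in the paraxial regime. If there are on average $\sigma$
dark fringes per unit length, then
\begin{equation}
\delta=\sigma\,\frac{\lambda_0F}{Nd}.
\end{equation}
Only the overall width $Nd$ of the array enters. Since slits may be
closed, (\ref{main}) applies in this form to any array whose spacings are
commensurate.

Next consider the decomposition used in \cite{qureshi}. In the span of
the packets from the open slits, let $Q$ project on the states that have
all the observed dark fringes. Write
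\begin{equation}
|\psi_j\rangle=|\alpha_j\rangle+|\gamma_j\rangle,\qquad
|\alpha_j\rangle=Q|\psi_j\rangle .
\end{equation}
The actual state lies in the range of $Q$, so
$\sum_ja_j|\gamma_j\rangle=0$. The $|\gamma_j\rangle$ are the parts that
cancel, and the $|\alpha_j\rangle$ are those that survive.

Now $\langle\alpha_j|\alpha_j\rangle$ is the largest probability of slit
$j$ among normalized states in the range of $Q$. By (\ref{main}),
\begin{equation}
\langle\gamma_j|\gamma_j\rangle\ge\Lambda(\delta)
\quad\mbox{for every open slit } j .
\end{equation}
A definite fraction of the wave from {\em each} slit must cancel.

Suppose an ideal filter removes the cancelling parts. One of the slits is
chosen uniformly at random and opened alone, and a lens and detectors try
to identify it. An outcome $M$ has probability
\begin{equation}
\langle\alpha_j|M|\alpha_j\rangle
=\sum_b\big|\langle\psi_j|QM^{1/2}|b\rangle\big|^2
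\end{equation}
when slit $j$ is open, where $|b\rangle$ is now a basis for the particle.
Each vector $QM^{1/2}|b\rangle$ has the dark fringes, so the confidence
is again at most $1-\Lambda(\delta)$. In particular, no surviving part is
orthogonal to all the others. For two slits this is the theorem of
\cite{qureshi}.

Thin wires are not such a filter. They remove only a little of each
$|\gamma_j\rangle$, which is why the images can remain good when one slit
is open \cite{steuernagel,jacques}. What the wires do is measure the
$I_c$ when all slits are open.

Their finite width causes no difficulty. A common shift of all the
$\theta_c$ leaves (\ref{sieve}) unchanged, and the right side of
(\ref{robust}) is concave in the $I_c$. For wires of equal width,
(\ref{robust}) therefore holds with $I_c$ replaced by its average over
the wire. The measured absorption thus bounds the reliability of any
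record of the slit that exists in those same runs.

\section{Conclusions}

The loss of which-way information caused by dark fringes is proportional
to their number. A fraction $\delta$ of the largest possible number
forces an error of at least $2\delta/9$ in naming the slit. This holds
for every detector and every outcome, with no assumption about the
illumination or the positions of the fringes. The bound is within a
factor $3/2$ of the best possible for all $\delta$, and its refinement is
exact at $\delta=1$. Whether the true minimum is $\delta/3$ throughout
remains open. When the minima are separated, their measured intensities
obey the tight relation (\ref{robust}), which applies directly to wires
of finite width.

\end{document}
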